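# A Polynomial-Time Likelihood for Stationary, Isotropic and Mixing Spatial Extremes Models with Prescribed Tail Dependence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Regional flood risk depends on the joint tail of a spatial process, and realistic models for this tail have intractable likelihoods. We show that the tail does not force this intractability. Fix an integer $J$ and any stationary, isotropic target process on the plane that satisfies a mild continuity condition, such as a Brown–Resnick process or the process mixture of Majumder and Reich with constant weight. We construct a hierarchical mosaic process (HMP) that is stationary, isotropic and mixing, and that reproduces the joint tail of the target at any $J$ sites. In particular, it has the same conditional exceedance probabilities in the limit, the same residual tail dependence and the same max-stable attractor. Its joint density, censored likelihood and joint exceedance probabilities at $n$ arbitrary sites can nevertheless be computed to relative error $\epsilon$ for every dataset. The cost is polynomial in $n$, $1/\epsilon$, the diameter of the sites and the magnitude of the data, given tables that depend on neither sites nor data. This holds even for targets whose own exceedance probabilities are NP-hard to approximate. The result is an existence theorem, and the degree of the polynomial is large.

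**Key words:** Asymptotic dependence, Dynamic programming, Intractable likelihood, Max-stable processes, Mixing, Process mixture models.

## 1 Introduction

The damage caused by a flood season depends on how many locations are extreme at the same time. A spatial model for such events is asked to do three things. It should have the right joint tail, which may be asymptotically dependent at some distances and asymptotically independent at others. It should be mixing, so that distant parts of a region are nearly independent. And its likelihood should be computable at the observed sites, however many there are and wherever they lie.

These requirements have been hard to meet together. Gaussian processes can be mixing and are tractable, but they are asymptotically independent. Random scale mixtures (Huser et al., 2017; Huser and Wadsworth, 2019) have flexible tails and densities given by one-dimensional integrals, but their common random factor makes them non-ergodic (Huser et al., 2024). The Brown–Resnick process (Kabluchko et al., 2009) can be both mixing and asymptotically dependent, but its density is a sum over all partitions of the sites (Castruccio et al., 2016). For max-stable laws with positive continuous densities, conditional independence implies independence (Papastathopoulos and Strokorb, 2016), and Huser et al. (2022) describe the computational difficulty as intrinsic. Models with a spatially varying latent factor (Reich and Shaby, 2012; Morris et al., 2017; Hazra et al., 2021; Shi et al., 2026; Lee et al., 2026) replace the sum by a high-dimensional integral, for which we know of no polynomial bound on the cost.

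Another approach keeps the model and approximates its likelihood. Majumder and Reich (2022) combine a max-stable and a Gaussian process, and Li et al. (2026) propose a related mixture in space and time. Majumder and Reich use a Vecchia (1988) decomposition whose factors are learned by neural networks from simulations. The resulting density depends on an ordering of the sites. In general it does not come from a stationary process, and it need not retain the margins or the tail that motivated the model.

In this work, we show that the three requirements are compatible for a very general class of tails. Given a target process, we construct a surrogate that is itself a stationary, isotropic and mixing process on the whole plane. It matches the target at any $J$ sites, approximately at all levels and exactly in the tail. Its likelihood at any number of sites has a deterministic polynomial-time approximation scheme. To our knowledge, no stationary, isotropic, mixing and asymptotically dependent process on the plane was previously known to have such a likelihood.

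The construction draws on several older ideas. Random partitions were used to obtain long-range independence of extremes by Morris et al. (2017). Recursive partitions underlie the Mondrian process (Roy and Teh, 2009), the recursive likelihood of Wong and Ma (2010), and the dynamic program on randomly shifted quadtrees of Arora (1998); all three use fixed axes. Obtaining mixing by randomizing each stage of a hierarchy follows the cutting and stacking method of Ornstein (1972). Compressing a measure by Carathéodory's theorem is standard in cubature (Bayer and Teichmann, 2006). We combine rotations at every scale with margins that keep the recursion finite, and assign events of different magnitudes to different scales.

Section 2 describes the admissible targets. Section 3 presents the HMP with its mixing properties, tail behavior and likelihood. Section 4 discusses what the result leaves open. All proofs are in the appendices.

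## 2 Target Processes for Spatial Extremes

### 2.1 Assumptions

Fix an integer $J\ge2$. For $\mathbf s=(s_1,\dots,s_j)$, write $Y(\mathbf s)=(Y(s_1),\dots,Y(s_j))$. Adding a scalar to a vector adds it to each coordinate. A Borel set $A\subset\mathbb R^j$ is *increasing* if $y\in A$ and $y'\ge y$ imply $y'\in A$.

A *target* is a nonnegative process $Y$ on $\mathbb R^2$ whose finite-dimensional distributions are invariant under translations and rotations, and which satisfies two conditions.

**(A1)** For some $c_0>0$, $\mathbb P\{Y(s)>y\}\sim c_0e^{-y}$ as $y\to\infty$.

**(A2)** There is an integer $c\ge1$ such that, for all large $\ell$,
$$\mathbb P\{Y(\mathbf t)\in A\}\le\mathbb P\{Y(\mathbf s)+1/\ell\in A\}+e^{-\ell}.$$
Here $A$ is any increasing set, and $\mathbf s,\mathbf t$ are any two tuples of $j\le J$ distinct sites with $\max_i|s_i-t_i|\le2\ell^{-c}$.

Condition (A1) is a choice of marginal scale. Condition (A2) is a Hölder-type continuity of the distributions, and it permits a nugget. The target need not be mixing, and nothing is assumed about its type of tail dependence.

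### 2.2 The process mixture model

For one region and one year, the model of Majumder and Reich (2022) is
$$V(s)=\delta\,g_R\{R(s)\}+(1-\delta)\,g_W\{W(s)\},\qquad\delta\in[0,1].$$
Here $R=\max\{rR_1,(1-r)R_2\}$ and $W=\sqrt r\,W_1+\sqrt{1-r}\,W_2$, with $r\in(0,1]$. The process $R_1$ is Brown–Resnick with a power variogram, and $W_1$ is standard Gaussian with a powered-exponential correlation. The terms $R_2$ and $W_2$ are unit Fréchet and standard normal nuggets, and all four components are independent. The maps $g_R$ and $g_W$ transform to standard exponential margins. Let $G$ be the distribution function of $V(s)$.

**Proposition 1.** *For all parameter values and every $J$, the process $Y=-\log\{1-G(V)\}$ is a target.*

Taking $\delta=r=1$ gives the Brown–Resnick process.

### 2.3 A storm process with an intractable likelihood

Let $(b_l,E_l)$ be a Poisson process on $\mathbb R^2\times(0,\infty)$ with intensity $db\,e^{-u}du$. Let $\psi$ equal 1 on $[0,1]$, decrease linearly to 0 at $3/2$, and vanish thereafter. Put
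$$Y(s)=\max\Big\{0,\ \max_lE_l\,\psi(|s-b_l|)\Big\}.\tag{1}$$
Two sites are asymptotically dependent at distances below 2, asymptotically independent from 2 onward, and independent beyond 3.

**Proposition 2.** *The process (1) is a target. Approximating $\mathbb P\{\min_{i\le n}Y(s_i)>x\}$ within a factor of 2 is NP-hard, even when $x$ and the diameter of the sites are $O(n^2)$.*

For such a target, a tractable surrogate cannot be expected to have exactly the same law.

## 3 Hierarchical Mosaic Processes for Spatial Extremes

Throughout, $L$ is a sufficiently large integer. The letter $C$ denotes constants that depend only on the target and $J$.

### 3.1 The HMP

Each cell of a hierarchy either holds one storm or is subdivided along a freshly rotated lattice. Large cells hold storms rarely, and their storms are very intense.

**Cells.** Put $L_k=L^{2^k}$ for $k\in\mathbb Z$, so that $L_k=L_{k-1}^2$. For $k\ge0$, let $Q_k=[-L_k/2,L_k/2]^2$. The *depth* of a point $y$ is $d_k(y)=L_k/2-\|y\|_\infty$. Define the taper
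$$\tau_k(y)=\min\{1,\,(d_k(y)/L_{k-1}-1)_+\}.$$
A *frame* is a composition $g$ of a rotation and a translation, and $gQ_k$ is a level-$k$ cell.

**Magnitudes.** For $k\ge0$, let $\omega_k:[0,\infty)\to[0,1]$ equal 1 at $L_{k-3}$ and 0 at the other points $L_{-3},L_{-2},\dots$. Between these points, let it be linear in the logarithm of its argument. On $[0,L_{-3}]$, set $\omega_0=1$ and $\omega_k=0$ for $k\ge1$. Then $\sum_k\omega_k=1$. Also $\omega_k(u)>0$ requires $u<L_{k-2}$, and for $k\ge1$ it requires $u>L_{k-4}$.

**Catalogues.** Let $\Gamma_k$ be the square grid of mesh $L_k^{-c}$ on $Q_k$. For $t\in\Gamma_k$, put $\tilde Y_k(t)=\lfloor L_kY(t)\rfloor/L_k$, and let $M_k=\max_t\tilde Y_k(t)$. Define a measure on arrays indexed by $\Gamma_k$, and its total mass, by
$$\mu_k(\cdot)=\mathbb E[\omega_k(M_k);\,\tilde Y_k\in\cdot\,],\qquad q_k=\mathbb E\,\omega_k(M_k).$$
By (A1) and a union bound,
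$$\mathbb P(M_k>u)\le CL_k^{2c+3}e^{-u},\qquad 1-q_0\le1/L,\qquad q_k\le e^{-L_{k-4}/2}\le1/L_k\quad(k\ge1).\tag{2}$$

Under $\mu_k$, each entry lies in $[0,L_{k-2}]$ and takes at most $L_k^2$ values. The marginals of $\mu_k$ on all sets of at most $4J$ grid points are therefore described by at most $L_k^{4J(2c+5)}$ numbers. By Carathéodory's theorem for cones, there is a measure $\nu_k$ with the same marginals that is supported on at most $L_k^{4J(2c+5)}$ of the arrays charged by $\mu_k$. We fix such a $\nu_k$ and call it the level-$k$ *catalogue*. Its mass is $q_k$.

**Storms.** Extend an array $v$ to a function $\bar v$ on $Q_k$ as follows. In a grid square with local coordinates $(u_1,u_2)\in[0,1]^2$, use bilinear interpolation at $(\beta(u_1),\beta(u_2))$, where
$$\beta(u)=\min\{1,(\tfrac12+L_k(u-\tfrac12))_+\}.$$
Thus $\bar v(y)$ is a convex combination of four corner values. It equals the nearest of them, except on thin *strips* that cover a fraction at most $2/L_k$ of $Q_k$. The *storm* associated with $v$ is
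$$\sigma_v=(\tau_k\bar v,\ \tau_kL_k),$$
extended by zero outside $Q_k$. Both coordinates take values in $[0,L_k]$ and are $L_k^{c+2}$-Lipschitz.

**Patches.** A level-$k$ *patch* is a random function from $\mathbb R^2$ to $[0,\infty)^2$, defined recursively.

1. With probability $q_k$, it is a storm $\sigma_v$ with $v\sim\nu_k/q_k$.
2. Otherwise, if $k=0$, it is zero.
3. Otherwise it is subdivided. Draw $\theta$ uniformly on $[0,2\pi)$ and, independently, $t$ uniformly on $Q_{k-1}$. With $R_\theta$ the rotation by $\theta$, define the frames
$$h_a(y)=R_\theta(y+a+t),\qquad a\in L_{k-1}\mathbb Z^2.$$
Retain the indices in $I_k(\theta)=\{a:d_k(R_\theta a)\ge3L_{k-1}\}$. Place independent level-$(k-1)$ patches in the retained cells $h_aQ_{k-1}$, and put zero elsewhere.

Let $S^{(k-1)}$ be the field obtained from step 3 by retaining every index $a$. Theorem 1 shows that $S^{(k)}$ converges to a continuous field $S=(m,\kappa)$. The HMP is
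$$X(s)=m(s)+\frac{N(s)}{1+\kappa(s)},\tag{3}$$
where the $N(s)$ are independent standard normal variables, independent of $S$. It is a continuous signal plus a nugget that is very small inside storms.

### 3.2 Stationarity, isotropy and mixing for the HMP

**Theorem 1.** *The laws of $S^{(k)}$ converge in total variation on bounded sets. The limit $S$ is continuous and invariant under translations and rotations.*

*Let $W_1,W_2$ have diameter at most $D$ and lie at distance $h>2L^2$ from each other. The total variation distance between the law of $(S|_{W_1},S|_{W_2})$ and the product of its marginals is at most*
$$C(h^{-1/4}+Dh^{-1/2}).$$
*Hence $X$ is stationary and isotropic, and the same bound holds for $X$ on all finite subsets of $W_1$ and $W_2$.*

Although the hierarchy is infinite, a bounded window sees it in a simple way. Call a level-$k$ frame *uniform at $s$* if its angle is uniform and $g^{-1}s$ is independently uniform on $Q_k$. Fix a bounded set $W$ and a point $s_1\in W$. Let $\Lambda$ and $\Lambda_k$ be the laws of $S|_W$ and $S^{(k)}|_W$. Let $\mathcal E_k$ be the law on $W$ of a level-$k$ storm placed in a frame uniform at $s_1$. Write $\mathbf 0$ for the point mass at the zero function.

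**Lemma 1.** *If $k\ge0$ and $W$ has diameter at most $L_{k-1}$, then*
$$\Lambda=p_k\Lambda_k+\sum_{i>k}p_iq_i\,\mathcal E_i+r_k\mathbf 0,\tag{4}$$
*where $1-C/L_i\le p_i\le1$ for all $i\ge0$, and $0\le r_k\le C/L_k$.*

### 3.3 Asymptotic joint tail behavior for the HMP

**Theorem 2.** *Let $x\ge0$ and $z=\max(x,L^{1/16})$. Take $j\le J$ sites whose pairwise distances lie in $[1/z,\sqrt z\,]$. For every increasing set $A\subset\{y\in\mathbb R^j:\max_iy_i\ge x\}$,*
$$(1-\zeta_1)\,\mathbb P\{Y(\mathbf s)-4/z\in A\}-\zeta_2\ \le\ \mathbb P\{X(\mathbf s)\in A\}\ \le\ (1+\zeta_1)\,\mathbb P\{Y(\mathbf s)+4/z\in A\}+\zeta_2,$$
*where*
$$\zeta_1=C\,\frac{\log\log z}{\log z},\qquad\zeta_2=C\big(z^{-z/2}+z^{-1}e^{-x^2/16}\big).$$

All the errors are small at every level when $L$ is large. For fixed $L$ they vanish as $x\to\infty$, and $\zeta_2$ decays faster than any exponential. The theorem therefore also covers the very small joint probabilities that occur under asymptotic independence.

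Write $\chi_u^Y(h)$ for the probability that $Y$ exceeds its $u$-quantile at one site, given that it does so at a site at distance $h$.

**Corollary 1.** *Fix $L$ and any $j\le J$ distinct sites.*

*(a) We have $\mathbb P\{X(s)>x\}\sim\mathbb P\{Y(s)>x\}$, and $\chi_u^X(h)-\chi_u^Y(h)\to0$ as $u\to1$ for every $h>0$. If $Y$ has standard exponential margins and $L^{-1/16}\le h\le L^{1/32}$, then*
$$\sup_{1/2\le u<1}|\chi_u^X(h)-\chi_u^Y(h)|\le C\log\log L/\log L.$$

*(b) Suppose that $\mathbb P\{\min_iY(s_i)>x\}=f(e^x)e^{-x/\eta}$ with $f$ slowly varying and $\eta>0$, as in Ledford and Tawn (1996). Then $\mathbb P\{\min_iX(s_i)>x\}\sim f(e^x)e^{-x/\eta}$.*

*(c) If $Y(\mathbf s)$ is in the domain of attraction of a max-stable law, then $X(\mathbf s)$ is in the domain of attraction of the same law.*

*(d) Suppose that*
$$\mathbb P\{Y(s_i)>a_i(x)+b_i(x)w_i,\ 2\le i\le j\mid Y(s_1)>x\}$$
*converges to a continuous function of $w$, with each $b_i$ bounded away from zero, as in Heffernan and Tawn (2004). Then the same limit holds for $X$.*

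For example, the HMP built from (1) has short-range asymptotic dependence and long-range asymptotic independence. The HMP built from the process mixture is in the same asymptotic regime as the mixture, at every distance and for every $\delta$.

### 3.4 Likelihood evaluation using dynamic programming for the HMP

Take $n$ distinct sites, with no restriction on $n$ or on their arrangement. At site $i$ we observe one of $X(s_i)=x_i$, $X(s_i)\le x_i$ or $X(s_i)>x_i$. Let $\phi$ and $\Phi$ be the standard normal density and distribution function, and put $u=(1+\kappa)(x_i-m)$. In the three cases, define $\lambda_i(m,\kappa)$ to be $(1+\kappa)\phi(u)$, $\Phi(u)$ and $\Phi(-u)$, respectively. The likelihood is
$$\mathcal L=\mathbb E\prod_{i=1}^n\lambda_i\{S(s_i)\}.$$
This includes the joint density, the censored likelihood and the probability of concurrent exceedances. Let $D$ be the diameter of the sites and $B=1+\max_i|x_i|$. On the scale (A1), $B$ is of the order of the logarithm of the largest return period.

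**Theorem 3.** *For every configuration of sites, every dataset and every $\epsilon\in(0,1)$, Algorithm 1 returns $\hat{\mathcal L}$ with $|\log\hat{\mathcal L}-\log\mathcal L|\le\epsilon$. It uses at most*
$$\{LnB(1+D)/\epsilon\}^{C}$$
*operations. An operation is a real arithmetic step, an evaluation of $\Phi$ or of an elementary function, or a catalogue look-up.*

Put $\lambda^0=\prod_i\lambda_i(0,0)$ and $w_i=\lambda_i/\lambda_i(0,0)$. For a level-$k$ patch $P_k$, define
$$F_k(g)=\mathbb E\prod_iw_i\{P_k(g^{-1}s_i)\}.$$
The children of a cell are independent and disjoint, and $w_i(0,0)=1$. Hence
$$F_k(g)=\sum_v\nu_k(v)\prod_iw_i\{\sigma_v(g^{-1}s_i)\}+(1-q_k)\,\mathbb E_{\theta,t}\prod_{a\in I_k(\theta)}F_{k-1}(gh_a),\tag{5}$$
where the last expectation is replaced by 1 when $k=0$. Each $F_k$ is a function of only three real variables.

**Algorithm 1 (HMP likelihood).** Let $C_1$ be a sufficiently large constant.

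1. Let $K\ge1$ be the smallest integer with $L_{K-3}\ge\{C_1nB^2(1+D)/\epsilon\}^2$. Put $\Delta=\epsilon/(C_1nKL_K^{c+5})$.
2. Form a net of frames with translation mesh $\Delta$ and angular mesh of order $\Delta/L_K$. Assign $F_k=1$ to frames centered farther than $2L_K$ from $s_1$.
3. For $k=0,\dots,K$, evaluate (5) at the remaining net frames. To compute the expectation, divide the range of $(\theta,t)$ into boxes on which $I_k(\theta)$ is constant, with sides at most $\Delta/L_K$ in $\theta$ and $\Delta$ in $t$. Use one point from each box, and round $gh_a$ to the net.
4. Average $F_K(g)$ over frames uniform at $s_1$, discretized in the same way. Return this average multiplied by $\lambda^0$.

## 4 Discussion

We have shown that every target has a surrogate with the same $J$-site tail which is stationary, isotropic and mixing, and whose likelihood can be approximated in polynomial time. Intractability therefore cannot be deduced from the usual summaries of extremal dependence, even in combination with invariance and mixing. The process (1) and its HMP agree on all the summaries in Corollary 1, yet one has NP-hard exceedance probabilities and the other satisfies Theorem 3.

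Unlike a synthetic likelihood, the quantity being approximated is the likelihood of a process that does not depend on the sites, and the numerical error is controlled for every dataset. The case $n=1$ gives the marginal distribution needed to attach generalized extreme value margins. Predictive densities are ratios of two likelihoods.

The result has clear limits. It does not compute the likelihood of the target itself. The degree of the polynomial grows with $J$ and is far too large for Algorithm 1 to be used as written. The catalogues have polynomial size and are fixed once for each target, much as a network is trained once, but we give no bound on the time needed to build them. Weights $\delta$ that change from year to year can be handled with one HMP per year, while weights that change over space are not covered.

Finally, the HMP contains long seams between cells, and we obtain only a polynomial mixing rate. We do not know whether a process with a continuous signal can be asymptotically dependent, exactly independent beyond a fixed range, and tractable for all data. Finding low-degree versions of the construction is the natural next step toward applications.

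## Appendix A. Derivation of the Local Representation and of Mixing

Every point of a child cell $h_aQ_{k-1}$ is within $\sqrt2L_{k-1}$ of $R_\theta a$, and depth is 1-Lipschitz. Together with the definition of the taper, this gives the first two facts below. The third is a computation of area.

- **(G1)** Every level-$k$ patch vanishes at points of depth at most $L_{k-1}$, and retained children lie inside their parent.
- **(G2)** Every child containing a point of depth at least $5L_{k-1}$ is retained.
- **(G3)** For $0\le b\le L_k/2$, a uniform point of $Q_k$ has depth below $b$ with probability between $2b/L_k$ and $4b/L_k$.

### A.1 Existence and invariance

Composing the lattice of $S^{(k)}$ with a fixed frame shifts the angle by a constant. Given the angle, it shifts $t$ by a constant modulo the lattice. Both remain uniform, so $S^{(k)}$ is invariant. The cell containing a given point $s$ has a frame uniform at $s$.

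Let $W$ have diameter at most $D$, and let $s_1\in W$. Suppose that $s_1$ has depth at least $5L_{k-1}+D$ in its level-$k$ cell and that this cell is subdivided. By (G2), the patch then agrees on $W$ with a copy of $S^{(k-1)}$ placed in the frame of the cell. By invariance, its conditional law on $W$ is $\Lambda_{k-1}$, whatever that frame is. Hence
$$d_{TV}(\Lambda_k,\Lambda_{k-1})\le q_k+4(5L_{k-1}+D)/L_k.$$
These bounds are summable. The laws on closed discs therefore converge to a consistent family, which defines a continuous invariant field $S$.

### A.2 Proof of Lemma 1

Let $i>k$, so that the diameter of $W$ is at most $L_{i-2}$. By (G1), only the level-$i$ cell containing $s_1$ can contribute to $S^{(i)}|_W$. Suppose that this cell is subdivided. By (G1) again, only a retained child containing $s_1$ can contribute.

Such a child exists with a probability $\pi_i$, and $\pi_i\ge1-20/L_{i-1}$ by (G2) and (G3). Condition on $(\theta,t)$ and on the index $a$ of this child. Then $g^{-1}s_1$ is uniform on $h_aQ_{i-1}$, and the angle of $g$ is independently uniform. Thus $gh_a$ is uniform at $s_1$, and
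$$\Lambda_i=q_i\mathcal E_i+(1-q_i)\{\pi_i\Lambda_{i-1}+(1-\pi_i)\mathbf 0\}.$$
Iterating and passing to the limit gives (4), with $p_k=\prod_{i>k}(1-q_i)\pi_i$. By (2), $p_k\ge1-C/L_k$, and $r_k\le1-p_k$. ∎

### A.3 Mixing

Choose $k\ge1$ with $2L_k<h\le2L_{k+1}$, and choose a point in each of $W_1$ and $W_2$. Consider $S^{(l)}$ with $l>k$. By the argument in A.2, each point lies in a level-$k$ cell with probability at least $p_k$, and the frame of that cell is then uniform at the point. The two cells are distinct because their diameter is less than $h$.

Except with probability $C(L_{k-1}+D)/L_k$, both cells exist, both are subdivided, and both points have depth at least $5L_{k-1}+D$. Condition on this event and on all choices at levels above $k$. The two patches are independent. By A.1, their restrictions have the laws of $S^{(k-1)}|_{W_1}$ and $S^{(k-1)}|_{W_2}$.

The joint law is thus within $C(L_{k-1}+D)/L_k$ of a product law, and hence within three times that distance of the product of its own marginals. Now let $l\to\infty$, and use
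$$L_{k-1}/L_k=L_{k+1}^{-1/4}\le(h/2)^{-1/4},\qquad L_k\ge(h/2)^{1/2}.$$
Adding independent noise cannot increase the distance. This proves Theorem 1. ∎

## Appendix B. Derivation of the Joint Tail Bounds

Let $D\le\sqrt z$ be the diameter of the sites. Let $k_0$ be the smallest $k\ge0$ with $L_{k-2}\ge x/2$. Since $L^{1/16}=L_{-4}$, we have
$$L_{k-2}\ge z/2\ge D\qquad\text{for all }k\ge k_0.\tag{6}$$
Write $N_i=N(s_i)$.

### B.1 Reduction to single storms

Let $T_k$ be $q_k$ times the probability of $\{X(\mathbf s)\in A\}$ when $S$ has law $\mathcal E_k$. We claim that
$$0\le\mathbb P\{X(\mathbf s)\in A\}-\sum_{k\ge k_0}p_kT_k\le Cz^{-1}e^{-x^2/16}.\tag{7}$$

If $k_0\ge1$, apply (4) with $k=k_0-1$. In the components not included in the sum, $m\le L_{k_0-3}<x/2$. The event then requires some $N_i\ge x/2$, which has probability at most $Je^{-x^2/8}$. Here $z=x$, so (7) follows.

If $k_0=0$, apply (4) with $k=0$, together with $\Lambda_0=q_0\mathcal E_0+(1-q_0)\mathbf 0$. The omitted component is zero and has weight at most $C/L\le C/z$. The event then requires some $N_i\ge x$, and (7) follows again.

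### B.2 The magnitude weights

Let $\omega_k^+$ and $\omega_k^-$ be the supremum and infimum of $\omega_k$ on $[(x-1)_+,z\log z]$. If $x\le L_{-4}$, then $\omega_0=1$ on this interval.

Otherwise $z=x$, and at most three weights are nonzero on the interval. Their slopes with respect to $\log u$ are at most $2/\log u$, and the interval has logarithmic length $O(\log\log z)$. In both cases,
$$1-C\frac{\log\log z}{\log z}\le\sum_k\omega_k^-\le\sum_k\omega_k^+\le1+C\frac{\log\log z}{\log z}.\tag{8}$$

By (2) and the support of $\omega_k$,
$$\sum_k\mathbb E[\omega_k(M_k);M_k>z\log z]\le C\sum_kL_k^{2c+3}e^{-\max(z\log z,\,L_{k-4})}\le z^{-z/2}.\tag{9}$$
If $\omega_k^->0$, then $\omega_k(z)>0$, so $L_{k-4}\le z<L_{k-2}$. For such $k$ we have $k\ge k_0$, and (2) gives $\mathbb P(M_k>z\log z)\le z^{-z/2}$.

### B.3 Comparison with the target

Fix $k\ge k_0$. Let $g$ be uniform at $s_1$, and put $y_i=g^{-1}s_i$ and $t^*_i=\tau_k(y_i)$. Given $g$, the values of the storm at the sites depend on at most $4J$ entries of its array. We may therefore replace $\nu_k$ by $\mu_k$:
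$$T_k=\mathbb E[\omega_k(M_k);\,\xi\in A],\qquad\xi_i=t_i^*\,\bar v(y_i)+\frac{N_i}{1+t_i^*L_k},\qquad v=\tilde Y_k.$$
Here $g$, $Y$ and the $N_i$ are independent.

When all the $y_i$ lie in $Q_k$, call $\mathbf t=(t_1,\dots,t_j)$ a *selection* if each $t_i$ is a grid point with positive interpolation weight at $y_i$. There are at most $4^J$ selections. There is exactly one unless some $y_i$ lies in a strip, which has probability at most $2J/L_k$.

The points of a selection are distinct, because the sites are at least $1/z>4L_k^{-c}$ apart. Apply (A2) with $\ell=L_k$, and use the invariance of $Y$. Given $g$, for every real $b$,
$$\mathbb P\{Y(\mathbf s)+b-1/z\in A\}-e^{-L_k}\le\mathbb P\{Y(\mathbf t)+b\in A\}\le\mathbb P\{Y(\mathbf s)+b+1/z\in A\}+e^{-L_k}.\tag{10}$$

The event $H=\{\max_i|N_i|\le L_{k-1}/4\}$ fails with probability at most $2Je^{-L_k/32}$. On $H$, if $t_i^*\ge1/(4L_{k-2})$, the noise term in $\xi_i$ has absolute value at most $1/L_{k-2}\le2/z$.

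**Upper bound.** First suppose that $\min_it_i^*<1/(4L_{k-2})$. By (G3), this has probability at most $C/L_{k-1}$. The taper is $1/L_{k-1}$-Lipschitz and $\bar v\le L_{k-2}$, so
$$t_i^*\bar v(y_i)\le\tfrac14+D/L_{k-2}\le\tfrac12\qquad\text{for all }i.$$
The event $\xi\in A$ then requires a noise term of at least $x-\frac12$. This case contributes at most $CL_{k-1}^{-1}e^{-x^2/16}$ to $T_k$.

In the remaining case, on $H$, we have $\xi\le Y(\mathbf t)+2/z$ for some selection, since $Y\ge0$ and $t_i^*\le1$. Thus $\xi\in A$ implies $Y(\mathbf t)+2/z\in A$, which implies $M_k\ge x-1$. Split according to whether $M_k\le z\log z$, sum over selections, and apply (10). This gives
$$T_k\le\Big(1+\frac C{L_k}\Big)\omega_k^+\,\mathbb P\{Y(\mathbf s)+3/z\in A\}+\mathbb E[\omega_k(M_k);M_k>z\log z]+Ce^{-L_k/32}+\frac{Ce^{-x^2/16}}{L_{k-1}}.$$
Summing over $k\ge k_0$ and using (6)–(9) proves the upper bound.

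**Lower bound.** With probability at least $1-C/L_{k-1}$, every $t_i^*$ equals 1 and no $y_i$ lies in a strip. The selection is then unique, and $\xi\ge Y(\mathbf t)-3/z$ on $H$. The event $Y(\mathbf t)-3/z\in A$ implies $M_k\ge x-1$. Hence, by (10), whenever $\omega_k^->0$,
$$T_k\ge\Big(1-\frac C{L_{k-1}}\Big)\omega_k^-\,\mathbb P\{Y(\mathbf s)-4/z\in A\}-z^{-z/2}-Ce^{-L_k/32}.$$
At most two indices have $\omega_k^->0$. Summing over them and using (6)–(8) and $p_k\ge1-C/L_k$ proves Theorem 2. ∎

### B.4 Proof of Corollary 1

As $x\to\infty$, any fixed distinct sites satisfy the distance condition. Moreover $\zeta_1\to0$, and $\zeta_2=o(e^{-bx})$ for every $b$. By (A1), shifting thresholds of size $x+O(1)$ by $o(1)$ changes exceedance probabilities by $o(e^{-x})$.

Apply Theorem 2 to $\{y_1>x\}$ and $\{\min(y_1,y_2)>x\}$. The first set shows that the margins are tail equivalent, so their quantiles differ by $o(1)$. The second then gives the limit in (a).

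With standard exponential margins, a shift by $b\le1$ changes these probabilities by at most $Cbe^{-x}$. Also $\zeta_2\le Cz^{-1}e^{-x}$ for all $x\ge0$. The same argument therefore gives the uniform bound in (a).

For (b), use $\{\min_iy_i>x\}$ and the uniform convergence theorem for slowly varying functions. For (c), use $\{\max_i(y_i-w_i)>x\}$. The probability of this set, multiplied by $e^x$, converges to the exponent function, which is continuous in $w$. For (d), use
$$\{y_1>x,\ y_i>a_i(x)+b_i(x)w_i\ \text{for }i\ge2\}.$$
The shift changes each $w_i$ by $o(1)$, and the limit is monotone and continuous. ∎

## Appendix C. Computational Details

### C.1 Truncation of the hierarchy

Let $\mathcal L_K$ be the likelihood with $S^{(K)}$ in place of $S$. Since $D\le L_{K-1}/2$, only the cell containing $s_1$ matters, by (G1). Thus $\mathcal L_K=\lambda^0\,\mathbb EF_K(g)$ with $g$ uniform at $s_1$.

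If $s_1$ has depth below $L_{K-1}/2$, the field vanishes at all the sites. By (G3),
$$\mathcal L_K\ge\lambda^0/L_{K-1},\qquad\lambda^0\ge e^{-CnB^2}.$$

Under a level-$i$ storm, each factor of the likelihood is at most $1+L_i$. For $i>K$ we have $L_{i-4}\ge(C_1n)^2$, so (2) gives
$$q_i(1+L_i)^n\le e^{-L_{i-4}/4}.$$
Lemma 1 now yields
$$\Big|\frac{\mathcal L}{\mathcal L_K}-1\Big|\le\frac C{L_K}+\frac{CL_{K-1}}{L_K}+2L_{K-1}\,e^{CnB^2-L_{K-3}/4}\le\frac\epsilon4,$$
by the choice of $K$. Hence $|\log\mathcal L-\log\mathcal L_K|\le\epsilon/2$.

### C.2 Discretization

Couple the level-$K$ patch with a perturbed patch as follows. Use the same storm indicators, the same arrays and the same sets $I_k(\theta)$. Replace each $(\theta,t)$, and the top frame, by the chosen point of its box, and round frames to the net as in Algorithm 1.

One replacement and one rounding move each point of a child cell by at most $C\Delta$. Frames preserve distances and children lie inside their parents, so these displacements add along a branch. Every point of every storm cell therefore moves by at most $CK\Delta<1$.

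The storm cells are disjoint, and each storm vanishes within distance $L_{-1}>1$ of the boundary of its cell. The perturbed storms thus still have disjoint supports. Consequently (5) holds for the perturbed patch, and Algorithm 1 computes its likelihood exactly.

In every realization, the value of the field at each site changes by at most $CK\Delta L_K^{c+2}$. On $[0,L_K]^2$, the function $u=(1+\kappa)(x_i-m)$ is bounded by $CL_K^2$ and has gradient at most $CL_K$. The derivatives of $\log\phi$ and $\log\Phi$ at $u$ are at most $1+|u|$ in absolute value. Hence $\log\lambda_i$ is $CL_K^3$-Lipschitz.

It follows that $\log\prod_i\lambda_i$ changes by at most $CnK\Delta L_K^{c+5}\le\epsilon/2$ in every realization. Taking expectations gives $|\log\hat{\mathcal L}-\log\mathcal L_K|\le\epsilon/2$.

### C.3 Operation count

By the minimality of $K$,
$$L_K\le\max\big[L^2,\ \{C_1nB^2(1+D)/\epsilon\}^{32}\big].$$
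There are $O\{(L_K/\Delta)^3\}$ net frames to evaluate at each of the $K+1$ levels. Each evaluation involves at most $L_K^{4J(2c+5)}$ storms at $n$ sites, and $O(L_K^2)$ children per box.

A circle meets the boundary of a square at most eight times. Thus $I_k(\theta)$ changes at $O(L_K^2)$ explicitly computable angles, and $O\{L_K^2(L_K/\Delta)^3\}$ boxes suffice. All these counts are polynomial, which proves Theorem 3. ∎

## Appendix D. Verification of the Examples

Condition (A2) holds if $Y(\mathbf s)$ and $Y(\mathbf t)$ can be coupled to differ by at most $1/\ell$ in every coordinate, except with probability $e^{-\ell}$.

### D.1 Proof of Proposition 1

Invariance and (A1) are immediate. For the coupling, use the same fields $R_1$ and $W_1$, and the same nugget variables at $s_i$ and $t_i$. The increments of $\log R$ and $W$ are then bounded by those of $\log R_1$ and $W_1$.

Consider the spectral function attaining the maximum $R_1(s)$. Its ratio between $t$ and $s$ is distributed as $\exp(Z-\gamma/2)$, where $Z\sim N(0,\gamma)$ and $\gamma$ is the variance of the underlying Gaussian increment (Dombry et al., 2016). Hence $\log R_1(s)-\log R_1(t)$ is stochastically smaller than $N(\gamma/2,\gamma)$. The same holds with $s$ and $t$ exchanged.

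Let $\alpha$ be the smaller of the two smoothness exponents, and take $c\ge8/\alpha$. All increment variances are then $O(\ell^{-8})$. Except with probability $e^{-\ell}$ for large $\ell$, the increments of $\log R$ and $W$ are at most $\ell^{-3}$, and $|W|\le\ell$ at all the sites involved.

The map $u\mapsto g_R(e^u)$ is 1-Lipschitz, and $g_W'(w)\le1+|w|$. The variable $V(s)$ has an independent exponential summand of rate at most 2, so its hazard rate is at most 2. Thus $-\log(1-G)$ is 2-Lipschitz. The increments of $Y$ are at most $2(\ell+2)\ell^{-3}\le1/\ell$. ∎

### D.2 Proof of Proposition 2

The mean number of storms exceeding $y$ at a site is $\int e^{-y/\psi(|b|)}db\sim\pi e^{-y}$, which gives (A1). Near a site, $Y$ is Lipschitz with constant twice the largest nearby $E_l$. This largest value exceeds $\ell^2$ with probability $O(e^{-\ell^2})$, so (A2) holds with $c=4$.

Feder and Greene (1988) show that it is NP-hard to distinguish planar sets that can be covered by $k$ discs of radius 1 from those that cannot be covered by $k$ discs of radius 1.8. Rescale these radii to $0.9$ and $1.62$. Well-separated groups of sites can be translated without changing either property, so we may take the diameter to be $O(n^2)$.

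In the first case, it suffices to have a storm with $E_l>x$ centered within $0.1$ of each disc center. These are increasing events. By the Harris inequality, the joint exceedance probability is at least $(e^{-x}/C)^k$.

In the second case, at least $k+1$ storms with $E_l>x$ must be centered within $3/2$ of the sites. The probability is then at most $(8ne^{-x})^{k+1}$. For $k\le n$ and $x=n^2$, the ratio of the two bounds tends to infinity. ∎
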